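\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Re}{\mathrm{Re}}

\begin{document}

\title[Filtering with fractional noises: a variational proof]
{Linear filtering with fractional noises: a short variational proof of the error asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the Kalman-Bucy model driven by independent fractional Brownian motions, the filtering error is no longer governed by
a Riccati differential equation. Afterman, Chigansky, Kleptsyna and Marushkevych showed that it nevertheless has a steady-state limit,
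and that this limit determines its exact small noise asymptotics. Their proof constructs the optimal filter by solving
a Hilbert boundary value problem. We give a short proof of their theorem, which covers all Hurst exponents and all drifts
at once. It combines the duality between filtering and control with the Riemann-Lebesgue lemma and projection onto a convex set.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Kalman-Bucy problem}
Consider a signal $X$ and its observation $Y$, which satisfy
\begin{equation}\label{model}
X_t = \beta \int_0^t X_s\, ds + W_t, \qquad
Y_t = \mu \int_0^t X_s\, ds + \sqrt{\eps}\, V_t, \qquad t\ge 0,
\end{equation}
with $\beta\in \Real$, $\mu\ne 0$, $\eps>0$ and independent noises $W$ and $V$. The best accuracy with which $X_T$ can be
recovered from $\F^Y_T=\sigma\{Y_t, t\le T\}$ is measured by the filtering error
\[
P_T\Big(\beta, \frac{\mu}{\sqrt\eps}\Big) := \E\big(X_T-\E(X_T|\F^Y_T)\big)^2 .
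\]
Division of $Y$ by $\sqrt\eps$ shows that $\mu$ and $\eps$ indeed enter only through $\mu/\sqrt\eps$.
For Brownian noises, Kalman and Bucy \cite{KB61} found a Riccati equation for $P_T$, from which one reads off
\begin{equation}\label{KB}
\lim_{T\to\infty}P_T(\beta,\mu)=\frac{\beta+\sqrt{\beta^2+\mu^2}}{\mu^2}
\quad\text{and}\quad
\lim_{\eps\to 0}\eps^{-1/2}P_T\Big(\beta, \frac{\mu}{\sqrt\eps}\Big)=\frac 1{|\mu|}.
\end{equation}

\subsection{Fractional noises}
From now on $W$ and $V$ are independent fractional Brownian motions (fBm) with Hurst exponents $H_1, H_2\in(0,1)$.
By an fBm with exponent $H$ we mean a continuous centred Gaussian process with covariance
$\frac12\big(s^{2H}+t^{2H}-|s-t|^{2H}\big)$.

In this model the Riccati differential equation is lost. The theory of stationary processes does not apply directly either, since
the signal is unstable for $\beta\ge 0$. The analogues of \eqref{KB} were established in \cite{ACKM} by a detailed analysis of
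the integro-differential equation for the weight function of the optimal filter. Our purpose is to obtain them by an elementary
argument, in which that equation plays no part.

\section{The main results}

\subsection{General asymptotics}
The following is the main theorem of \cite{ACKM}.

\begin{thm}\label{thm:main}
Let $H_1,H_2\in (0,1)$, $\beta\in\Real$ and $\mu\ne 0$. For every $\eps>0$ the limit
\begin{equation}\label{large-time}
P_\infty\Big(\beta, \frac \mu {\sqrt \eps}\Big) := \lim_{T\to\infty} P_T\Big(\beta, \frac \mu {\sqrt \eps}\Big)
\end{equation}
exists, and for every $T>0$
\begin{equation}\label{small-noise}
\lim_{\eps\to 0}\eps^{-\nu} P_T\Big(\beta, \frac \mu {\sqrt \eps}\Big) = P_\infty(0, \mu), \qquad
\nu = \frac{H_1}{1+H_1-H_2}.
\end{equation}
\end{thm}

\subsection{A formula for the limit}
Both assertions will follow from one limit theorem, in which the drift is allowed to vary with the horizon.
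To state it, introduce the spectral densities of the two noises,
\[
w_j(\omega)=\frac{\Gamma(2H_j+1)\sin(\pi H_j)}{2\pi}\,|\omega|^{1-2H_j}, \qquad \omega\in\Real\setminus\{0\},\quad j=1,2.
\]
Let $\langle\cdot,\cdot\rangle_j$ and $\|\cdot\|_j$ be the scalar product and the norm of the complex space
$L^2(w_j):=L^2(\Real, w_j(\omega)d\omega)$, and write $\widehat f(\omega)=\int_0^\infty e^{-i\omega t}f(t)dt$.
Let $\D$ be the set of continuous, piecewise smooth, compactly supported functions $\psi:[0,\infty)\to\Real$ with $\psi(0)=1$,
and define
\begin{equation}\label{Q}
Q(\beta,\mu):=\inf\Big\{\|\widehat\psi\|_1^2+\|\widehat g\|_2^2\ :\ \psi\in\D,\ \ g=(\beta\psi-\psi')/\mu\Big\}.
\end{equation}

\begin{thm}\label{thm:joint}
Let $H_1,H_2\in (0,1)$, $\beta\in\Real$ and $\mu\ne 0$. Then $0<Q(\beta,\mu)<\infty$ and
\[
P_{T_n}(\beta_n,\mu)\to Q(\beta,\mu)\qquad\text{whenever } T_n\to\infty \text{ and } \beta_n\to\beta.
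\]
\end{thm}

\begin{rem}\label{rem}
\

\medskip\noindent
a) The proof shows that \eqref{small-noise} holds uniformly over $\beta$ in bounded sets and $T\in[T_0,\infty]$, for any $T_0>0$.
In particular, the large time and the small noise limits commute.

\medskip\noindent
b) Theorem \ref{thm:joint} does not rely on the power form of $w_j$. Its proof applies to any independent continuous centred
Gaussian noises with covariances of the form \eqref{cov} below, provided that $w_1$ and $w_2$ satisfy \eqref{int} and are bounded away
from zero on a common interval.

\medskip\noindent
c) For $H_1=H_2=\frac12$, put $t_0=\sqrt{\beta^2+\mu^2}$. By Plancherel's theorem and completion of the square, the functional in \eqref{Q} equals
\[
\frac1{\mu^2}\Big(\beta+t_0+\int_0^\infty(\psi'+t_0\psi)^2dt\Big).
\]
Cutting off $\psi(t)=e^{-t_0t}$ makes the integral arbitrarily small, and \eqref{KB} is recovered.
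\end{rem}

\section{Related literature}

\subsection{Filtering with fractional noises}
The steady-state error for $H_1=H_2>\frac12$ was computed by Kleptsyna and Le Breton \cite{KLB02}, and a simple approximate
filter which attains it was given in \cite{KLV04}. For white observation noise, the error asymptotics were derived in
\cite{ChK18} and \cite{KMC20} from approximations of the eigenvalues and eigenfunctions of the covariance operator of the signal.

The closest work is \cite{ACKM}, surveyed in \cite{ChK24}. It contains the only earlier proof of Theorem \ref{thm:main} known to us.
There the Laplace transform turns the filtering equation into a Hilbert boundary value problem, which is then reduced to auxiliary
integral equations. The calculations depend on the signs of $H_1-H_2$ and $H_2-\frac12$, and a separate argument shows
that the constructed function is an admissible weight. That method also gives closed form values of the limit when $H_1=H_2$
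or one of the exponents equals $\frac12$. These evaluations are separate theorems of \cite{ACKM}, and we do not rederive them.

\subsection{Duality}
The representation of the minimal error as the value of a deterministic control problem goes back to \cite{KB61};
see \cite{KM24} for a recent account. Lemma \ref{lem:dual} is this classical duality, written for fractional noises.
Up to time reversal and normalization, its state variable $\psi$ and identity \eqref{key} also occur as auxiliary
devices in \cite{ACKM}, as does the time scale used in Section \ref{sec:small}.
Proving convergence of minimal values by test functions and a weak lower bound is the usual scheme of $\Gamma$-convergence \cite{DM93}.

\subsection{Contribution of this paper}
The new step is Lemma \ref{lem:ext}. It shows that a trajectory of the finite horizon control problem can be made admissible
for \eqref{Q} by a correction that vanishes \emph{weakly}. This is enough to compare the minimal values, and it requires no knowledge of the
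optimal filter. No result of \cite{ACKM} is used.

\section{Preliminaries}

\subsection{Notations, conventions and tools}
We call $f:[0,T]\to\Real$ piecewise smooth if $[0,T]$ splits into finitely many intervals, inside each of which $f$ coincides with a
function from $C^\infty(\Real)$. Such functions are extended by zero to $t>T$. The symbol $f'$ always denotes the pointwise
derivative, defined off a finite set, so jumps do not contribute to it.
Since $0<H_j<1$,
\begin{equation}\label{int}
\min(1,|\omega|^{-1})\in L^2(w_j), \qquad j=1,2.
\end{equation}
If $f$ is piecewise smooth, then $\widehat f$ is bounded and is $O(1/|\omega|)$, and hence lies in both spaces $L^2(w_j)$.

Apart from self-similarity, the only property of the fBm that we need is the spectral form of its covariance
(see \cite[Section 7.2]{ST94} or \cite{PT00}): if $B$ is an fBm with exponent $H_j$, then
\begin{equation}\label{cov}
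\E B_sB_t=\big\langle \widehat{\mathbf 1}_{[0,s]},\widehat{\mathbf 1}_{[0,t]}\big\rangle_j, \qquad s,t\ge 0.
\end{equation}
All our integrands are piecewise smooth and all integrators are continuous, so stochastic integrals are taken pathwise, in the
Riemann-Stieltjes sense. Off a finite set, a piecewise smooth $f$ equals $\int \mathbf 1_{[0,t]}\,\sigma(dt)$ for a finite signed measure
$\sigma$ on $[0,T]$, and then $\int_0^T f\,dB=\int B_t\,\sigma(dt)$. By \eqref{cov} and Fubini's theorem the variance of this integral is
$\|\widehat f\|_j^2$. Reversal of time does not change $|\widehat f|$, and so
\begin{equation}\label{iso}
\E\Big(\int_0^T f(T-s)\,dB_s\Big)^2=\|\widehat f\|_j^2 .
\end{equation}

\subsection{Proof preview}
The error $P_T$ is the infimum of the functional in \eqref{Q} over functions $\psi$ on $[0,T]$ whose terminal value is free.
We continue a nearly optimal $\psi$ linearly to zero over $[T,T+1]$. The added piece has bounded height and escapes to infinity, so
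it tends to zero weakly. The same is true of the error caused by a small change of the drift. Hence both disappear in the scalar product
with the minimizer of the limit problem. This gives Theorem \ref{thm:joint}. Finally, by self-similarity, small noise amounts to a long
horizon and a small drift.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:joint}}

Until Section \ref{sec:small} we take $\eps=1$ and keep $\mu\neq 0$ fixed.

\subsection{The equivalent problem}
Let $\D_T$ be the set of continuous piecewise smooth functions $\psi:[0,T]\to\Real$ with $\psi(0)=1$.
For $\psi$ in $\D_T$ or in $\D$ define
\[
L_\beta\psi:=(\widehat\psi,\widehat g), \qquad\text{where}\quad g=(\beta\psi-\psi')/\mu .
\]
This is an element of the Hilbert space $\HH:=L^2(w_1)\oplus L^2(w_2)$, whose scalar product and norm are written without a subscript.
Thus $Q(\beta,\mu)=\inf_{\psi\in\D}\|L_\beta\psi\|^2$.

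\begin{lem}\label{lem:dual}
For all $T>0$ and $\beta\in\Real$,
\[
P_T(\beta,\mu)=\inf_{\psi\in\D_T}\|L_\beta\psi\|^2 .
\]
\end{lem}

\begin{proof}
Since $(X,Y)$ is a centred Gaussian process, $\E(X_T|\F^Y_T)$ is a mean square limit of finite linear combinations of $Y_t$, $t\le T$.
The integrals $\int_0^Tg(T-s)dY_s$ with piecewise smooth $g$ are $\F^Y_T$-measurable and include all these combinations. Hence
\[
P_T(\beta,\mu)=\inf_g\ \E\Big(X_T-\int_0^Tg(T-s)\,dY_s\Big)^2 .
\]
The equation $\psi'=\beta\psi-\mu g$, $\psi(0)=1$, puts such functions $g$, taken modulo their values on finite sets,
in one-to-one correspondence with $\psi\in\D_T$. As $X_0=0$, integration by parts and \eqref{model} give
\begin{align*}
X_T&=\int_0^T\psi(T-s)\,dX_s-\int_0^T\psi'(T-s)X_s\,ds\\
&=\int_0^T\psi(T-s)\,dW_s+\mu\int_0^Tg(T-s)X_s\,ds .
\end{align*}
Therefore
\[
X_T-\int_0^Tg(T-s)\,dY_s=\int_0^T\psi(T-s)\,dW_s-\int_0^Tg(T-s)\,dV_s .
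\]
By independence and \eqref{iso}, the second moment of the right hand side is $\|L_\beta\psi\|^2$.
\end{proof}

\subsection{Continuation past the horizon}
For $\psi\in\D_T$, integration by parts shows that the components of $L_\beta\psi$ are related by
\begin{equation}\label{key}
(i\omega-\beta)\widehat\psi(\omega)+\mu\,\widehat g(\omega)=1-\psi(T)e^{-i\omega T},\qquad\omega\in\Real .
\end{equation}
Take absolute values and integrate over $\omega\in[1,2]$, where $w_1$ and $w_2$ are bounded away from zero. The Cauchy-Schwarz inequality yields
\begin{equation}\label{end}
\big|1-|\psi(T)|\big|\le C(1+|\beta|)\,\|L_\beta\psi\|,
\end{equation}
with a constant $C$ which depends only on $\mu$, $H_1$ and $H_2$.

\begin{lem}\label{lem:ext}
Let $T_n\to\infty$ and $\beta_n\to\beta$, and let $\psi_n\in\D_{T_n}$ satisfy $\sup_n\|L_{\beta_n}\psi_n\|<\infty$.
Then there are $\widetilde\psi_n\in\D$ such that
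\[
L_\beta\widetilde\psi_n-L_{\beta_n}\psi_n\to 0\quad\text{weakly in }\HH .
\]
\end{lem}

\begin{proof}
Write $L_{\beta_n}\psi_n=(\widehat\psi_n,\widehat g_n)$ and $a_n=\psi_n(T_n)$. By \eqref{end} the sequence $a_n$ is bounded.
Let $\phi(t)=\max(1-t,0)$, $t\ge 0$, and set
\[
\widetilde\psi_n(t)=
\begin{cases}
\psi_n(t), & 0\le t\le T_n,\\
a_n\phi(t-T_n), & t>T_n .
\end{cases}
\]
Then $\widetilde\psi_n\in\D$ and
\begin{equation}\label{diff}
L_\beta\widetilde\psi_n-L_{\beta_n}\psi_n
=a_ne^{-i\omega T_n}L_\beta\phi+\frac1\mu\big(0,\,(\beta-\beta_n)\widehat\psi_n\big).
\end{equation}
The scalar product of the first term with a fixed element of $\HH$ has the form $a_n\int e^{-i\omega T_n}F(\omega)d\omega$, where
$F\in L^1(\Real)$ does not depend on $n$. It tends to zero by the Riemann-Lebesgue lemma.

For the second term, \eqref{key} gives, for $\omega\ne 0$,
\[
(\beta-\beta_n)\widehat\psi_n=m_n\cdot\big(1-a_ne^{-i\omega T_n}-\mu\,\widehat g_n\big),
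\qquad m_n(\omega):=\frac{\beta-\beta_n}{i\omega-\beta_n}.
\]
Hence for any $v\in L^2(w_2)$
\begin{equation}\label{drift}
\big|\big\langle(\beta-\beta_n)\widehat\psi_n,v\big\rangle_2\big|
\le(1+|a_n|)\,\|m_n\|_2\|v\|_2+|\mu|\,\|\widehat g_n\|_2\|m_nv\|_2 .
\end{equation}
Whether or not $\beta=0$, we have $|\beta-\beta_n|\le\min(|\beta_n|,1)$ for all large $n$, and then
$|m_n(\omega)|\le\min(1,|\omega|^{-1})$. Also $m_n(\omega)\to0$ for every $\omega\ne0$.
By \eqref{int} and dominated convergence, $\|m_n\|_2\to0$ and $\|m_nv\|_2\to0$.
Since $a_n$ and $\|\widehat g_n\|_2$ are bounded, the right hand side of \eqref{drift} tends to zero.
Thus both terms in \eqref{diff} vanish weakly.
\end{proof}

\subsection{Asymptotic analysis}

\subsubsection{Large time asymptotics}
Let us prove Theorem \ref{thm:joint}. Abbreviate $P_n=P_{T_n}(\beta_n,\mu)$ and $Q=Q(\beta,\mu)$.
Clearly $Q<\infty$. Any $\psi\in\D$ belongs to $\D_T$ and satisfies $\psi(T)=0$ for all large $T$. So \eqref{end} implies $Q>0$,
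and Lemma \ref{lem:dual} implies
\[
\limsup_n P_n\le\lim_n\|L_{\beta_n}\psi\|^2=\|L_\beta\psi\|^2 .
\]
Taking the infimum over $\psi\in\D$ we get $\limsup_nP_n\le Q$.

For the opposite bound, note that $L_\beta\D$ is a convex subset of $\HH$. Let $h$ be the element of least norm in its closure.
By the projection theorem,
\begin{equation}\label{proj}
Q=\|h\|^2\le\Re\langle L_\beta\psi,h\rangle,\qquad\psi\in\D .
\end{equation}
Use Lemma \ref{lem:dual} to choose $\psi_n\in\D_{T_n}$ with $\|L_{\beta_n}\psi_n\|^2\le P_n+1/n$. These norms are bounded, because
$\limsup_n P_n\le Q$. Applying \eqref{proj} to the functions $\widetilde\psi_n$ from Lemma \ref{lem:ext} gives
\[
Q\le\Re\langle L_\beta\widetilde\psi_n,h\rangle=\Re\langle L_{\beta_n}\psi_n,h\rangle+o(1)\le\sqrt{(P_n+1/n)\,Q}+o(1).
\]
Hence $\liminf_nP_n\ge Q$, which proves Theorem \ref{thm:joint}. Taking $\beta_n\equiv\beta$ and replacing $\mu$ with
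$\mu/\sqrt\eps$, we obtain \eqref{large-time} with $P_\infty=Q$.

\subsubsection{Small noise asymptotics}\label{sec:small}
Let $(X,Y)$ satisfy \eqref{model} with an arbitrary $\eps>0$, and define $c>0$ by $c^{1+H_1-H_2}=\sqrt\eps$.
The processes $X^c_t=c^{-H_1}X_{ct}$ and $Y^c_t=\eps^{-1/2}c^{-H_2}Y_{ct}$ solve
\[
X^c_t=c\beta\int_0^tX^c_s\,ds+c^{-H_1}W_{ct},\qquad
Y^c_t=\mu\int_0^tX^c_s\,ds+c^{-H_2}V_{ct}.
\]
By self-similarity, the noises here are again independent fBm's with exponents $H_1$ and $H_2$.
Since $X_T=c^{H_1}X^c_{T/c}$, $\F^Y_T=\F^{Y^c}_{T/c}$ and $c^{2H_1}=\eps^\nu$, it follows that
\[
\eps^{-\nu}P_T\Big(\beta,\frac\mu{\sqrt\eps}\Big)=P_{T/c}(c\beta,\mu).
\]
As $1+H_1-H_2>0$, we have $c\to0$ when $\eps\to0$. Then $T/c\to\infty$ and $c\beta\to0$, and by Theorem \ref{thm:joint} the right hand side
converges to $Q(0,\mu)=P_\infty(0,\mu)$. This is \eqref{small-noise}, and the proof of Theorem \ref{thm:main} is complete. \qed

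\medskip

The last step remains valid if $T\ge T_0$ and a bounded $\beta$ vary with $\eps$. This gives the uniformity stated in
Remark \ref{rem}\,a) for finite $T$, and the case $T=\infty$ follows by \eqref{large-time}.

\end{document}
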